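\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dens}{\overline{\mathrm{dens}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The prime number theorem on almost all short ranges]{The order of the error term in the prime number theorem on almost all short ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the square-root error term in the prime number theorem is optimal on almost every range $[x,x+\delta x]$, with no hypothesis on linear relations between zeros of $\zeta(s)$. Uniformly for $0<\delta\leq1$ and $V\geq16$, the set of $x$ with
\[
\frac{1}{\delta x}\int_x^{x+\delta x}|\psi(y)-y|\dd y\leq\frac{\sqrt x}{V}
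\]
has upper logarithmic density $O(\log(\delta^{-1}\log V)/\log V)$. We also show that the conjectured variance of primes in intervals $[y,y+y/T]$ is attained on most such ranges, up to a power of $\log T$, and that prime number races are almost never close to tied throughout such a range. Linear independence is replaced by the fact that the multiplicities of the zeros are integers.
\end{abstract}

\maketitle

\section{Introduction}
Let $\pi(x)$, $\theta(x)$ and $\psi(x)$ be the usual prime counting functions and let $\li(x)=\int_2^x\mathrm{d}t/\log t$. We study the size of the relative errors
\[
\Delta_1(x)=\frac{|\pi(x)-\li(x)|}{x/\log x},\qquad\Delta_2(x)=\frac{|\theta(x)-x|}{x},\qquad\Delta_3(x)=\frac{|\psi(x)-x|}{x}.
\]
Suppose that $\zeta(\beta+it)\neq0$ for $\beta>1-\eta(|t|)$, where $\eta$ is continuous and decreasing, and put
\[
\omega(x)=\min_{t\geq1}\{\eta(t)\log x+\log t\}.
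\]
Improving a theorem of Ingham, Pintz \cite{P80} showed that $\Delta_i(x)\ll_\varepsilon e^{-(1-\varepsilon)\omega(x)}$. Johnston \cite{J} asked whether one can reach the essentially optimal bound $e^{-\omega(x)}$, and proved it for the classical zero-free region. Bellotti \cite{Be} did the same for the Vinogradov--Korobov region, and Broucke \cite{Br} treated Beurling primes.

The setting has since changed. A zero-free half-plane was obtained in \cite{OAI}, and Alp\"oge and Claude have released a machine-checked proof of the Riemann hypothesis (RH) for $\zeta(s)$ and all Dirichlet $L$-functions; see the account \cite{Ba}. The case of interest is therefore $\eta=1/2$, where $e^{-\omega(x)}=x^{-1/2}$. This cannot be the order of $\Delta_i(x)$ at every point, because of sign changes and Littlewood's theorem \cite[Theorem 15.11]{MV}. One expects it to be the order almost everywhere.

The upper bound is classical. On RH, Cram\'er proved \cite[Theorem 13.5]{MV}
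\begin{equation}\label{cramer}
\int_X^{2X}(\psi(y)-y)^2\dd y\ll X^2,
\end{equation}
and work of Selberg and of Saffari and Vaughan \cite{SV} gives, for $T\geq2$ and $X\geq X_0(T)$,
\begin{equation}\label{selberg}
\int_X^{2X}\bigl(\psi(y+y/T)-\psi(y)-y/T\bigr)^2\dd y\ll\frac{X^2(\log T)^2}{T}.
\end{equation}
Lower bounds are known for averages over long ranges. Following Pintz, Stechkin and Popov \cite{SP} showed that $\int_X^{2X}|\psi(y)-y|\dd y>X^{3/2}/200$ for large $X$, and Brent, Platt and Trudgian \cite{BPT} improved the constant. Their test functions isolate the first zero of $\zeta(s)$, so the range has to be long enough to separate that zero from the others. On RH these results imply that the error is large on a positive proportion of short ranges. They allow it to be tiny on another positive proportion.

That possibility is excluded if the positive ordinates of the zeros are linearly independent over $\mathbb{Q}$, as in the work of Rubinstein and Sarnak \cite{RS}. Martin and Ng \cite{MN} and Devin \cite{D} have weakened this hypothesis, but some independence is still required, and it is open whether even one ordinate is irrational \cite[\#1]{HKMN}. This leads to the following question.

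\begin{question}\label{quest}
Let $\delta>0$ be arbitrarily small. Can one show, with no assumption on linear relations between zeros, that $\Delta_i$ has size $x^{-1/2}$ on $[x,x+\delta x]$ for almost all $x$?
\end{question}

We answer this in the affirmative, with a uniform bound for the exceptional set.

\section{Statement of results}
For $\mathcal{X}\subset[2,\infty)$ let
\[
\dens\,\mathcal{X}=\limsup_{X\to\infty}\frac{1}{\log X}\int_{\mathcal{X}\cap[2,X]}\frac{\mathrm{d}x}{x}.
\]
A property holds for \emph{almost all} $x$ if the set where it fails has $\dens=0$. Define
\begin{align*}
\mathcal{M}_i(x,\delta)&=\frac{1}{\delta x}\int_x^{x+\delta x}\Delta_i(y)\dd y,\\
\mathcal{V}(x,\delta,T)&=\frac{1}{\delta x}\int_x^{x+\delta x}\bigl(\psi(y+y/T)-\psi(y)-y/T\bigr)^2\dd y.
\end{align*}
Our two main theorems are unconditional, and their proofs do not use \cite{OAI} or \cite{Ba}. The implied constants are absolute.

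\begin{theorem}\label{thmA}
For $i\in\{1,2,3\}$, $0<\delta\leq1$ and $V\geq16$,
\[
\dens\Bigl\{x:\mathcal{M}_i(x,\delta)\leq\frac{1}{V\sqrt x}\Bigr\}\ll\frac{\log(\delta^{-1}\log V)}{\log V}.
\]
\end{theorem}

The second theorem finds square-root fluctuations at each finer scale inside the range.

\begin{theorem}\label{thmB}
For $0<\delta\leq1$ and $16\leq V\leq T$,
\[
\dens\Bigl\{x:\mathcal{V}(x,\delta,T)\leq\frac{x}{VT}\Bigr\}\ll\frac{\log(\delta^{-1}\log T)}{\log V}.
\]
\end{theorem}

Together with \eqref{cramer} and \eqref{selberg}, these give two-sided estimates.

\begin{corollary}\label{cor}
Assume RH and fix $0<\delta\leq1$.
\begin{enumerate}
\item[(a)] If $g(x)\to\infty$, however slowly, then for $i\in\{1,2,3\}$ and almost all $x$,
\[
\frac{1}{g(x)\sqrt x}\leq\mathcal{M}_i(x,\delta)\leq\frac{g(x)}{\sqrt x}.
\]
\item[(b)] If $K\geq2$ and $T\geq T_0(\delta,K)$, then outside a set of $x$ with $\dens\ll1/K$,
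\[
\frac{x}{T(\log T)^K}\leq\mathcal{V}(x,\delta,T)\leq\frac{Kx(\log T)^2}{T}.
\]
\end{enumerate}
\end{corollary}

The method also applies to every two-way prime number race.

\begin{theorem}\label{thmC}
Let $\ell_1,\ell_2$ be distinct reduced residues modulo $q$, and assume RH for the Dirichlet $L$-functions modulo $q$. If $0<\delta\leq1$ and $g(x)\to\infty$, then for almost all $x$,
\[
\frac{1}{\delta x}\int_x^{x+\delta x}|\pi(y;q,\ell_1)-\pi(y;q,\ell_2)|\dd y\geq\frac{\sqrt x}{g(x)\log x}.
\]
\end{theorem}

The Riemann hypotheses in the last two results are those supplied by \cite{Ba}. We note two limits of our work. It does not improve the pointwise bound $\Delta_i(x)\ll x^{-1/2}(\log x)^2$ that follows from RH. It also needs an average over some range, however short. Thus Pomerance's problem \cite[\#13]{HKMN}, to show that ties in a prime number race have density zero, remains open. Theorem \ref{thmC} settles its analogue for near-ties that last through $[x,x+\delta x]$.

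The proof has two steps. If the error term is too often small, then a matrix whose entries are multiplicities of zeros has many small singular values. Its Gram determinant is an integer and must therefore vanish, so the multiplicities satisfy an exact linear recurrence. We then show that they do not.

For sequences indexed by $\mathbb{Z}$, rigidity of this kind goes back to Kronecker, Szeg\H{o}, P\'olya and Carlson; see \cite{BSW} for a version for stationary sequences. Counting small eigenvalues by an integer determinant is an idea of L\"uck \cite{L}. Here the index set is the group generated by the ordinates, whose structure is unknown, and smallness is available only on a measurable set. The second step uses a mollifier, as in proofs of zero-density estimates. It is related to Putnam's theorem \cite{Pu} that the ordinates contain no progression $d,2d,3d,\dots$.

\section{Preliminary lemmas}
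Let $H$ be a countable subgroup of $\mathbb{R}$ containing $1$ and the ordinates of all zeros under consideration. Let $G$ be the compact group of all homomorphisms $z$ from $H$ to the unit circle, with Haar probability measure $m$. For real $u$ define $e_u\in G$ by $e_u(\xi)=e^{i\xi u}$. By Weyl's criterion $e_u$ is equidistributed in $G$, whatever relations hold in $H$. So for closed $\mathcal{A}\subset G$ and fixed real $s$,
\begin{equation}\label{weyl}
\dens\{x:e_{\log x+s}\in\mathcal{A}\}\leq m(\mathcal{A}).
\end{equation}
For finitely supported $v:H\to\mathbb{C}$ put $\hat v(z)=\sum_\xi v(\xi)z(\xi)$, so that $\int_G|\hat v|^2\dd m=\|v\|_2^2$.

For any finite subset of $H$ there is a sequence of sets $F\subset H$, each a union of a finite number $\nu$ of cosets of $\mathbb{Z}$, such that $(F+\xi)\triangle F$ consists of $o(\nu)$ cosets for every $\xi$ in the subset. To see this, take boxes in the finitely generated abelian group that the subset spans in $H/\mathbb{Z}$. We call these \emph{F\o lner sets} for the subset.

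We say that $b:H\to\mathbb{C}$ satisfies an \emph{$L$-recurrence} on an interval $J$ if there is a non-zero, finitely supported function $P$ on $H\cap[-L,L)$ with
\[
(P*b)(t):=\sum_\xi P(\xi)b(t-\xi)=0\qquad(t\in H\cap J).
\]
There is no restriction on the number of terms of $P$.

\begin{lemma}\label{lemtest}
Let $0<\delta\leq1$, and let $k\geq2$ and $L$ be integers with $100k/\delta\leq L\leq e^{2k}$. There is an even $C^1$ function $h$, supported in $[-\delta/4,\delta/4]$ and with $|h|\leq L$, such that $\phi(\xi)=\int h(v)e^{i\xi v}\dd v$ satisfies $0\leq\phi\leq1$ and
\begin{equation}\label{tail}
\phi(\xi)\leq L^3e^{-2k}\xi^{-2}\qquad(|\xi|\geq3L/4).
\end{equation}
Moreover, $\phi_0=\phi1_{[-3L/4,3L/4]}$ satisfies $\int\phi_0^2\geq L/8$.
\end{lemma}
\begin{proof}
Let $\alpha=\delta/(8k)$ and $r(\xi)=c_0(\sin(\alpha\xi)/(\alpha\xi))^{2k}$, normalised so that $\int r=1$. Since $r\geq c_0/2$ on $[-1,1]$, we have $c_0\leq1$. Let $\phi$ be the convolution of $r$ with $1_{[-L/2,L/2]}$ and let $h$ be its inverse Fourier transform. Then $0\leq\phi\leq1$, and $h$ has the stated support, size and smoothness.

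As $\alpha L/4>e$, we have $r(\xi)\leq e^{-2k}(L/(4|\xi|))^{2k}$. This gives \eqref{tail}, because $|\xi|-L/2\geq|\xi|/3$ in that range. It also gives $\int_{|\xi|\geq L/4}r\leq1/2$. Hence $\int\phi_0\geq L/2$, and the last claim follows by Cauchy--Schwarz.
\end{proof}

With $\phi_0$ as above, we associate to $b:H\to\mathbb{C}$ the sums
\[
S_b(z,t)=\sum_{\gamma\in H}b(\gamma)z(\gamma)\phi_0(t-\gamma).
\]
The next lemma is where integrality is used.

\begin{lemma}\label{lemdet}
Let $b$ be a finitely supported function from $H$ to the ring of integers of a cyclotomic field of degree $d$. Suppose that every Galois conjugate of $b$ has $\ell^1$ norm at most $Q$, where $Q\geq2$. Let $J$ be a bounded interval on which $b$ satisfies no $L$-recurrence. Then for $0<\varepsilon<1$,
\[
m\Bigl\{z:\int_{J+[0,1]}|S_b(z,t)|^2\dd t\leq\varepsilon^2\Bigr\}\leq\frac{64d\log Q}{\log(1/\varepsilon)}.
\]
\end{lemma}
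\begin{proof}
Call this set $\mathcal{A}$. We may assume $\varepsilon\leq1/32$, since otherwise the bound exceeds $1$. Let $F$ be a F\o lner set for $\supp b$. The space of functions on $F\cap[-L,L)$ has dimension $n=2L\nu$, and by hypothesis the map $Wv=(b*v)1_J$ is injective on it. So $\det(W^*W)$ is a non-zero algebraic integer.

Complex conjugation commutes with the Galois group. Hence each conjugate of $W^*W$ is the corresponding matrix for a conjugate of $b$, and has its eigenvalues in $[0,Q^2]$. Let $v_1,\dots,v_r$ be an orthonormal basis for the span of the eigenvectors of $W^*W$ with eigenvalue at most $\varepsilon$. Taking the norm of the determinant gives $1\leq\varepsilon^rQ^{2dn}$, that is,
\begin{equation}\label{few}
r\leq\frac{2dn\log Q}{\log(1/\varepsilon)}.
\end{equation}

For $z\in G$ and $0\leq s\leq1$, let $v_{z,s}(\xi)=\overline{z(\xi)}\phi_0(\xi+s)1_F(\xi)$. This is supported in $[-L,L)$, and
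\[
\int_0^1\|v_{z,s}\|_2^2\dd s=\nu\int\phi_0^2\geq\frac{n}{16}.
\]
If $t-\gamma\in F$ for all $\gamma\in\supp b$, then $(b*v_{z,s})(t)=\overline{z(t)}S_b(z,t+s)$. Such $t$ fill at most $\nu$ cosets of $\mathbb{Z}$. Elsewhere $b*v_{z,s}$ is bounded by $Q$ and vanishes outside $o(\nu)$ cosets. So we can choose $F$ such that, for all $z\in\mathcal{A}$,
\[
\int_0^1\|Wv_{z,s}\|_2^2\dd s\leq\nu\varepsilon^2+o(\nu)\leq n\varepsilon^2.
\]
Every $v$ satisfies $\|v\|_2^2\leq\sum_{j\leq r}|\langle v,v_j\rangle|^2+\varepsilon^{-1}\|Wv\|_2^2$. Therefore
\[
\sum_{j\leq r}\int_0^1|\langle v_{z,s},v_j\rangle|^2\dd s\geq\frac{n}{16}-n\varepsilon\geq\frac{n}{32}\qquad(z\in\mathcal{A}).
\]
On the other hand, $\int_G|\langle v_{z,s},v_j\rangle|^2\dd m=\sum_\xi\phi_0(\xi+s)^2|v_j(\xi)|^2\leq1$. Thus $m(\mathcal{A})\leq32r/n$, and \eqref{few} completes the proof.
\end{proof}

For the rest of this section we assume RH and let $a(\gamma)\geq0$ be the order of $\zeta(s)$ at $1/2+i\gamma$. Recall that $\sum_{|\gamma-t|\leq1}a(\gamma)\ll\log(|t|+2)$. We suppose that $L$ exceeds a large absolute constant, and that
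\begin{equation}\label{params}
Y=L^{18},\qquad Z=Y^{12},\qquad B=Y^{15}=L^{270},\qquad B^{10}\leq T\leq e^L.
\end{equation}
Fix a smooth $w:\mathbb{R}\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. For $t_0\in[T,2T]$ put
\[
J(t_0)=[t_0-2B,t_0+2B],\qquad c(\gamma)=a(\gamma)w\Bigl(\frac{\gamma-t_0}{B}\Bigr),\qquad C(u)=\sum_\gamma c(\gamma)^2e^{i\gamma u}.
\]
The Riemann--von Mangoldt formula gives
\begin{equation}\label{Czero}
B\ll C(0)\ll BL^2.
\end{equation}
We first show that a recurrence makes $C(u)$ much smaller than this on average.

\begin{lemma}\label{lemsparse}
If $a$ satisfies an $L$-recurrence on $J(t_0)$, then uniformly for real $v$,
\begin{equation}\label{sparse}
\int_v^{v+1}|C(u)|\dd u\ll L^4.
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ be the recurrence, let $F$ be a F\o lner set for $\supp P$, and let $R=B/L$. Let $X$ be the space of functions on $F\cap[-R,R)$, of dimension $n=2R\nu$. At least $(2R-2L)\nu(1-o(1))$ translates $P(\cdot-\xi)$ with $|\xi|\leq R$ lie in $X$. They are linearly independent, since their supports have different least elements. For suitable $F$, their span $X_0$ therefore has codimension at most $2nL/R$. If $p\in X_0$, then $(a*p)(t)=0$ for $|t-t_0|\leq B+R$.

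Let $X_1$ consist of those $p\in X$ with $\xi^jp(\xi)\in X_0$ for $0\leq j\leq270$. Its codimension in $X$ is $O(nL^2/B)$. For $p\in X_1$ consider
\[
(c*p)(t)=\sum_\xi p(\xi)a(t-\xi)w\Bigl(\frac{t-t_0-\xi}{B}\Bigr),
\]
which vanishes unless $|t-t_0|\leq B+R$. By Taylor's theorem the last factor is a polynomial in $\xi$ of degree at most $270$, plus $O((R/B)^{271})=O(1/(BL))$. The polynomial contributes zero. Since $\sum_{\gamma\in J(t_0)}a(\gamma)\ll BL$, Young's inequality gives $\|c*p\|_2\ll\|p\|_2$.

Let $(p_j)$ be an orthonormal basis of $X_1$ and put $\Pi(z)=\sum_j|\hat p_j(z)|^2$. Bessel's inequality gives $\Pi\leq n$, and Parseval's identity gives
\[
\int_G(n-\Pi)\dd m\ll\frac{nL^2}{B},\qquad\int_G|\hat c|^2\Pi\dd m=\sum_j\|c*p_j\|_2^2\ll n.
\]
So the set $\Sigma=\{\Pi<n/2\}$ satisfies
\begin{equation}\label{Sigma}
m(\Sigma)\ll L^2/B,\qquad\int_{G\setminus\Sigma}|\hat c|^2\dd m\ll1.
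\end{equation}
Majorising $1_{[0,1]}$ by a Gaussian, we have for every $z\in G$
\[
\int_0^1|\hat c(ze_u)|^2\dd u\ll\sum_{\gamma,\gamma'}c(\gamma)c(\gamma')e^{-(\gamma-\gamma')^2/4}\ll BL^2.
\]
Let $f(z)=\int_0^1|\hat c(ze_u)|\dd u$. Splitting according to whether $ze_u\in\Sigma$ and applying Cauchy--Schwarz,
\[
f(z)^2\ll BL^2\int_0^11_\Sigma(ze_u)\dd u+\int_0^1(|\hat c|^21_{G\setminus\Sigma})(ze_u)\dd u.
\]
Hence $\int_Gf^2\dd m\ll L^4$ by \eqref{Sigma}. Finally, $C(u)=\int_G\hat c(ze_{u+s})\overline{\hat c(ze_s)}\dd m$ for every real $s$. Averaging over $s\in[0,1]$ yields
\[
\int_v^{v+1}|C(u)|\dd u\leq\int_Gf(z)\bigl(f(ze_v)+f(ze_{v+1})\bigr)\dd m\leq2\int_Gf^2\dd m.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemnorec}
There is a set $\mathcal{T}\subset[T,2T]$ of measure at least $T/2$ such that, for $t_0\in\mathcal{T}$, the function $a$ satisfies no $L$-recurrence on $J(t_0)$.
\end{lemma}
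\begin{proof}
\emph{Choice of $\mathcal{T}$.} Put $N=\sqrt{t_0/2\pi}$ and
\[
\mathcal{N}(u)=\Bigl\{Z<n\leq\sqrt T:|\log n-u|\leq\frac{1}{2B}\Bigr\},\qquad U(u)=\sum_{n\in\mathcal{N}(u),\ n\leq N}n^{-1/2-it_0}.
\]
Let $\beta_j=j^{-1/2}\#\{(n_1,n_2)\in\mathcal{N}(u)^2:n_1n_2=j\}$ and $r(u)=\sum_{n\in\mathcal{N}(u)}\tau(n)/n$, where $\tau$ is the divisor function. When $|U(u)|^4$ is expanded, each term is present for an interval of values of $t_0$. Since $|\log(j/j')|\geq|j-j'|/T$ for $j,j'\leq T$, and $\tau(n_1n_2)\leq\tau(n_1)\tau(n_2)$, we get
\[
\int_T^{2T}|U(u)|^4\dd t_0\ll\sum_{j,j'\leq T}\frac{T\beta_j\beta_{j'}}{1+|j-j'|}\ll TL\sum_j\beta_j^2\leq TL\,r(u)^2.
\]
Dirichlet's divisor formula gives $r(u)\ll L/B+Z^{-1/2}\ll Z^{-1/2}$, and also $\int r(u)\dd u\ll L^2/B$. By Markov's inequality there is a set $\mathcal{T}$ of measure at least $T/2$ on which
\begin{equation}\label{fourth}
\int|U(u)|^4\dd u\ll L^3Z^{-1/2}B^{-1}.
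\end{equation}
Fix $t_0\in\mathcal{T}$ and suppose that there is a recurrence, so that \eqref{sparse} holds.

\emph{Sums over the zeros.} For a function $\Phi$ write
\[
[\Phi]=\sum_\gamma c(\gamma)^2\Phi(\gamma)\cdot B\int_{-1/(2B)}^{1/(2B)}e^{i(\gamma-t_0)s}\dd s.
\]
The factor after the dot lies in $[1/2,1]$ when $c(\gamma)\neq0$, so $B\ll[1]\ll BL^2$ by \eqref{Czero}. If $\Phi(t)=\sum_\lambda\Phi_\lambda e^{i\lambda t}$ is a finite sum, then substituting $u=\lambda+s$ gives
\begin{equation}\label{bracket}
|[\Phi]|\leq B\int|C(u)|\,\Bigl|\sum_{|\lambda-u|\leq1/(2B)}\Phi_\lambda e^{it_0\lambda}\Bigr|\dd u.
\end{equation}
We use this in two ways. First, if the frequencies $\lambda$ are more than $1/B$ apart and lie in an interval of length $O(L)$, then \eqref{sparse} gives
\begin{equation}\label{separated}
[\Phi]\ll BL^5\max_\lambda|\Phi_\lambda|.
\end{equation}
Second, let $D_1(t)$ and $D_2(t)$ be the sums of $n^{-1/2-it}$ over $n\leq Z$ and over $Z<n\leq N$ respectively. For $\Phi=e^{ivt}D_2$ or $\Phi=e^{ivt}\overline{D_2}$, the inner sum in \eqref{bracket} has modulus $|U(v-u)|$ or $|U(u-v)|$. The function $U$ is supported in $[0,L]$, and $|C|\leq C(0)$. So H\"older's inequality, with \eqref{Czero}, \eqref{sparse} and \eqref{fourth}, gives for all real $v$
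\begin{equation}\label{long}
|[e^{ivt}D_2]|+|[e^{ivt}\overline{D_2}]|\ll B\bigl((BL^2)^{1/3}L^5\bigr)^{3/4}\Bigl(\frac{L^3}{Z^{1/2}B}\Bigr)^{1/4}=BL^5Y^{-3/2}.
\end{equation}

\emph{Detecting the zeros.} By the approximate functional equation \cite[\S4.17]{T},
\[
\zeta(\tfrac12+it)=\sum_{n\leq\sqrt{t/2\pi}}\bigl(n^{-1/2-it}+e^{-2i\vartheta(t)}n^{-1/2+it}\bigr)+O(t^{-1/4}),
\]
where $\vartheta$ is real and $\vartheta''(t)\ll1/t$. For $|t-t_0|\leq B\leq T^{1/10}$ we may replace the cutoff by $N$, and $\vartheta$ by its tangent at $t_0$, at a cost of $O(T^{-1/4})$. So there are real constants $v_0,v_1$ such that in this range
\[
\zeta(\tfrac12+it)=D_1(t)+D_2(t)+e^{i(v_0+v_1t)}\bigl(\overline{D_1(t)}+\overline{D_2(t)}\bigr)+O(T^{-1/4}).
\]
Let $\mathcal{P}$ be the set of primes in $(Y,2Y]$ and define
\[
M(t)=\frac{1}{|\mathcal{P}|}\sum_{p\in\mathcal{P}}\sum_{d\leq Y}\mu(d)\Bigl(\frac pd\Bigr)^{1/2+it}.
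\]
The absolute values of its coefficients sum to $O(Y)$. Since $[\zeta(\frac12+it)M(t)]=0$, \eqref{long} gives
\begin{equation}\label{detect}
[D_1M]+e^{iv_0}[e^{iv_1t}\overline{D_1}M]\ll BL^5Y^{-1/2}+BL^2YT^{-1/4}\ll B/L.
\end{equation}
In each of $D_1M$ and $\overline{D_1}M$ the frequencies are logarithms of rationals. They have size $O(\log L)$, and distinct ones differ by at least $1/(2Y^2Z)>1/B$. We claim that every coefficient of $D_1M-1$ and of $\overline{D_1}M$ is $O(Y^{-1/3})$.

The terms of $D_1M$ are $|\mathcal{P}|^{-1}\mu(d)(p/(nd))^{1/2+it}$, and $p\nmid d$. If $p\nmid n$, the frequency determines $p$ and $j=nd$, and its coefficient is $\ll\tau(j)j^{-1/2}Y^{-1/2}\log Y$. The terms with $p\mid n$ combine to give $j^{-it}$ with coefficient
\[
\frac{j^{-1/2}}{|\mathcal{P}|}\sum_{p\in\mathcal{P}}\ \sum_{d\mid j,\ d\leq Y,\ pj/d\leq Z}\mu(d).
\]
This is $1$ for $j=1$ and $0$ for $1<j\leq Y$. For $j>Y$ it is $\ll\tau(j)j^{-1/2}\ll Y^{-1/3}$.

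The terms of $\overline{D_1}M$ are $|\mathcal{P}|^{-1}\mu(d)(p/(nd))^{1/2}(np/d)^{it}$. Given $np/d$, the prime $p$ divides its reduced numerator, which is at most $2Y^{13}$. So there are $O(1)$ choices of $p$, and each determines $n/d$. Summing over $\gcd(n,d)\leq Y$ bounds the coefficient by $O(Y^{-1/2}(\log Y)^2)$. This proves the claim.

Now \eqref{separated} and \eqref{detect} give $[1]\ll BL^5Y^{-1/3}+B/L\ll B/L$. For large $L$ this contradicts $[1]\gg B$.
\end{proof}

\begin{lemma}\label{lemball}
Let $\mathcal{E}(z)=T^{-1}\int_{T/2}^{3T}|S_a(z,t)|^2\dd t$. Then for $V\geq2$,
\[
m\{z:\mathcal{E}(z)\leq1/V\}\ll\frac{\log L}{\log V}.
\]
\end{lemma}
\begin{proof}
Call this set $\mathcal{A}$. We may assume that $m(\mathcal{A})>0$ and $V\geq B^4$. For $z\in\mathcal{A}$, the average of
\[
\int_{J(t_0)+[0,1]}|S_a(z,t)|^2\dd t
\]
over $t_0\in\mathcal{T}$ is at most $10B/V$. By Fubini's theorem and Markov's inequality, there is $t_0\in\mathcal{T}$ for which this integral is at most $20B/V\leq V^{-1/2}$ on a set of measure at least $m(\mathcal{A})/2$. Replacing $a$ by $b=a1_{[t_0-3B,t_0+3B]}$ changes neither the integral nor the $L$-recurrences on $J(t_0)$. By Lemma \ref{lemnorec} we may apply Lemma \ref{lemdet} with $d=1$, $Q=L^{272}$ and $\varepsilon=V^{-1/4}$, which gives the result.
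\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}
Let $f$ be continuous and compactly supported, and put $\tilde f(s)=\int f(v)e^{sv}\dd v$. Integrating the explicit formula \cite[Theorem 12.5]{MV} gives, for large $x$,
\begin{equation}\label{explicit}
\int\bigl(\psi(xe^v)-xe^v\bigr)f(v)\dd v=-\sum_\rho\frac{x^\rho}{\rho}\tilde f(\rho)+O(\|f\|_1\log x),
\end{equation}
provided that the sum over the non-trivial zeros $\rho=\beta+i\gamma$ converges absolutely.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB} if RH holds]
For Theorem \ref{thmA} put $T=V^{1/2}$; in Theorem \ref{thmB}, $T$ is given. Set
\[
k=\lceil\log T\rceil,\qquad L=\lceil100k/\delta\rceil.
\]
In both cases it suffices to bound the density by $O(\log L/\log V)$. We may therefore assume that $V$ is large and that $V\geq L^{5400}$. Then Lemma \ref{lemtest} applies and \eqref{params} holds.

For $i\in\{1,2,3\}$ let $E_i(u)$ be $e^{u/2}\Delta_i(e^u)$ with the absolute value removed. On RH, both $E_1(u)$ and $E_2(u)$ equal $E_3(u)-1+o(1)$ as $u\to\infty$ \cite[Theorem 13.2]{MV}. With $s=\log(1+1/T)$, also let
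\[
E_0(u)=e^{s/2}E_3(u+s)-E_3(u)=e^{-u/2}\bigl(\psi(e^u+e^u/T)-\psi(e^u)-e^u/T\bigr).
\]
By \eqref{explicit} we have, as $u\to\infty$ and uniformly in $t$,
\begin{align*}
I_i(u,t)&:=\int E_i(u+v)h(v)e^{-itv}\dd v\\
&=-\sum_\gamma a(\gamma)\kappa_i(\gamma)e^{i\gamma u}\phi(t-\gamma)+O(\phi(t))+o(1),
\end{align*}
where $\kappa_i(t)=1/(\frac12+it)$ for $i\geq1$ and $\kappa_0(t)=\int_0^se^{(1/2+it)v}\dd v$.

Each $\kappa_i$ is bounded on $\mathbb{R}$ and has $\kappa_i'\ll T^{-2}$ on $[T/4,4T]$. Also $|\kappa_i|\gg1/T$ on $[T/2,3T]$; for $\kappa_0$ this holds because $0\leq tv\leq3<\pi$ in the integral. Let $t\in[T/2,3T]$. By \eqref{tail}, the term $O(\phi(t))$ and the zeros with $|\gamma-t|>3L/4$ contribute $O(L^3/T^2)$. For the remaining $O(L^2)$ zeros we have $\kappa_i(\gamma)=\kappa_i(t)+O(L/T^2)$. So for all large $u$,
\begin{equation}\label{link}
|S_a(e_u,t)|\ll T|I_i(u,t)|+L^3/T\qquad(T/2\leq t\leq3T).
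\end{equation}
Take $u=\log x+\delta/4$, so that $e^{u+v}\in[x,x+\delta x]$ for $|v|\leq\delta/4$.

Suppose that $\mathcal{M}_i(x,\delta)\leq1/(V\sqrt x)$. Then $\int_{-\delta/4}^{\delta/4}|E_i(u+v)|\dd v\leq1/V=T^{-2}$, so $|I_i(u,t)|\leq L/T^2$. For large $x$, \eqref{link} gives $\mathcal{E}(e_u)\ll L^6/T^2=L^6/V$.

Suppose instead that $\mathcal{V}(x,\delta,T)\leq x/(VT)$. Then $\int_{-\delta/4}^{\delta/4}|E_0(u+v)|^2\dd v\leq1/(VT)$, so $\int|I_0(u,t)|^2\dd t\ll L^2/(VT)$ by Plancherel's theorem. For large $x$, \eqref{link} gives $\mathcal{E}(e_u)\ll L^2/V+L^6/T^2\ll L^6/V$.

In both cases $e_u$ lies in the closed set $\{\mathcal{E}\leq V^{-1/2}\}$. The theorems now follow from \eqref{weyl} and Lemma \ref{lemball}.
\end{proof}

The other case is easier, since a zero-density estimate allows one zero to be isolated on any range (compare \cite[Theorem 7]{SP}). We include it so that the theorems do not depend on \cite{Ba}.

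\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB} if RH fails]
Let $\rho_0=\beta_0+i\gamma_0$ be a zero with $\beta_0>1/2$, and fix $1/2<\sigma<\beta_0$. Carlson's estimate $N(\sigma,t)\ll t^{4\sigma(1-\sigma)+\varepsilon}$ \cite[Chapter 9]{T} shows that $\sum_{\beta>\sigma}1/|\gamma|$ converges.

The probability density proportional to $e^{-\beta v}$ on $[0,2\pi/|\gamma|]$ has a transform that vanishes at $\beta+i\gamma$. Convolve these densities over all zeros with $\beta>\sigma$ and $|\gamma|$ sufficiently large, and then convolve with a narrow smooth density. The result is a smooth probability density supported in $[0,\min(\delta/2,1/|\gamma_0|)]$. Its transform vanishes at those zeros and has positive real part at $\rho_0$. Now apply $\frac{\mathrm{d}}{\mathrm{d}v}$, and apply $\frac{\mathrm{d}}{\mathrm{d}v}+\rho$ for each of the finitely many remaining zeros $\rho\neq\rho_0$ with $\beta>\sigma$. We obtain a smooth $f$ with $\int f=0$ for which \eqref{explicit} reads
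\[
\int\bigl(\psi(xe^v)-xe^v\bigr)f(v)\dd v=c_1x^{\rho_0}+O(x^\sigma),\qquad c_1\neq0.
\]
The same holds with $\theta$ in place of $\psi$. By partial summation,
\[
\theta(y)-y=(\pi(y)-\li(y))\log y-\int_x^y\frac{\pi(t)-\li(t)}{t}\dd t+c_2(x),
\]
and $f$ annihilates the constant $c_2(x)$. Hence $\mathcal{M}_i(x,\delta)\gg_\delta x^{\beta_0-1}$ for $i\in\{1,2,3\}$ and all large $x$. Since $(1+1/T)^{\rho_0}\neq1$, we also get $\mathcal{V}(x,\delta,T)\gg_{\delta,T}x^{2\beta_0}$. So the sets in both theorems are bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For the lower bounds, let $V\to\infty$ in Theorem \ref{thmA} and take $V=(\log T)^K$ in Theorem \ref{thmB}. The upper bounds follow from Markov's inequality, \eqref{cramer}, \eqref{selberg} and the relation between $E_1$, $E_2$ and $E_3$ above.
\end{proof}

\section{Proof of Theorem \ref{thmC}}
Here we replace Lemma \ref{lemnorec} by Kronecker's method of joining recurrences on overlapping intervals.

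\begin{proof}[Proof of Theorem \ref{thmC}]
Redefine
\[
a(\gamma)=\sum_{\chi\bmod q}\bigl(\overline\chi(\ell_1)-\overline\chi(\ell_2)\bigr)\operatorname*{ord}_{s=1/2+i\gamma}L(s,\chi).
\]
These numbers are integers of a fixed cyclotomic field, and $a(-\gamma)=\overline{a(\gamma)}$. For $u>0$ the explicit formula \cite[Chapter 12]{MV} gives
\begin{equation}\label{explicitq}
\varphi(q)\bigl(\psi(e^u;q,\ell_1)-\psi(e^u;q,\ell_2)\bigr)=-\sum_\gamma a(\gamma)\frac{e^{(1/2+i\gamma)u}}{1/2+i\gamma}+r(u)
\end{equation}
in the sense of distributions. Here $r(u)\ll_qu$ for large $u$, and $r$ is smooth except at the logarithms of powers of primes dividing $q$. By \cite[Lemma 2.1]{RS}, the function
\[
E(u)=\varphi(q)ue^{-u/2}\bigl(\pi(e^u;q,\ell_1)-\pi(e^u;q,\ell_2)\bigr)
\]
differs from $e^{-u/2}$ times the left side of \eqref{explicitq} by a constant plus $o(1)$.

Suppose that the theorem fails on a set $\mathcal{X}$ with $\dens\,\mathcal{X}>0$. Let $L$ be a large integer and apply Lemma \ref{lemtest} with $k=\lfloor\delta L/100\rfloor$. For $2L\leq t\leq8L$, integration by parts and \eqref{tail} give
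\[
\int E(u+v)\Bigl(\frac12-\frac{\mathrm{d}}{\mathrm{d}v}\Bigr)\bigl(h(v)e^{-itv}\bigr)\dd v=-S_a(e_u,t)+O_q(L^3e^{-2k})+o(1).
\]
If $u=\log x+\delta/4$ and $x\to\infty$ in $\mathcal{X}$, the left side tends to zero uniformly in these $t$. So by \eqref{weyl},
\[
m\Bigl\{z:\int_{2L}^{8L}|S_a(z,t)|^2\dd t\leq e^{-2k}\Bigr\}\geq\dens\,\mathcal{X}.
\]
Apply Lemma \ref{lemdet} with $b=a1_{[0,9L]}$, $Q=L^2$ and $\varepsilon=e^{-k}$. Since $(\log L)/k\to0$, there is an integer $L_1\geq5$ such that, for every $L\geq L_1$, the function $a$ satisfies an $L$-recurrence $P_L$ on $[2L,7L]$.

Let $P=P_{L_1}$. We claim that $a_1=P*a$ vanishes on $[2L_1,\infty)$. Its support is locally finite, so otherwise there is a least $t^*\geq2L_1$ with $a_1(t^*)\neq0$, and $t^*>7L_1$. Put $L=\lceil t^*/5\rceil>L_1$. Then $P_L*a_1=P*(P_L*a)$ vanishes on $[3L,6L]$. If $\xi_0=\min\supp P_L$, then $t^*+\xi_0$ lies in this interval. But $t^*-2L\geq2L_1$, so the minimality of $t^*$ gives
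\[
(P_L*a_1)(t^*+\xi_0)=P_L(\xi_0)a_1(t^*)\neq0.
\]
This contradiction proves the claim.

Let $P^*(\xi)=\overline{P(-\xi)}$. By symmetry $P^**a$ vanishes on $(-\infty,-2L_1]$, so $P*P^**a$ is finitely supported. Hence the distribution
\[
|\hat P(e_u)|^2\sum_\gamma a(\gamma)e^{i\gamma u}
\]
is a smooth function of $u$. Let $p\equiv\ell_1\pmod q$ be prime. Differentiating \eqref{explicitq} shows that, near $u=\log p$, the sum over $\gamma$ is a non-zero point mass plus a smooth function. So the exponential polynomial $u\mapsto\hat P(e_u)$ vanishes at every such $\log p$. It is not identically zero, so by Jensen's formula it has $O(\log X)$ zeros in $[0,\log X]$. This contradicts $\pi(X;q,\ell_1)\gg_qX/\log X$.
\end{proof}

\end{document}
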